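\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{problem}[thm]{Problem}
\newtheorem{lemma}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}

\title{On the critical coupling for cohesive phase locking\\ in the two-dimensional Kuramoto model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Kuramoto oscillators on the $L\times L$ discrete torus, with independent standard Gaussian natural frequencies. We show that the existence of a locked state in which neighboring phases differ by less than $\pi/2$ has a sharp threshold, located at the coupling
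$$K=\frac{2\,\Gamma(11/8)}{\pi\,\Gamma(7/8)}\log L=(0.5193\ldots)\log L.$$
We also find the threshold when $\pi/2$ is replaced by any smaller angle. As a consequence, the linear synchronization test of D\"orfler, Chertkov and Bullo is asymptotically sufficient on this lattice, but misses the true threshold by an explicit factor. Above the threshold, the set of phase gradients of the state without winding converges to a ball for an explicit Riemannian metric.
\end{abstract}

\hrule
\tableofcontents
\medskip
\hrule

\section{Introduction}

A basic question about a network of oscillators with different natural frequencies is how strongly they must be coupled in order to rotate together. On the torus $\T=(\Z/L\Z)^2$, the Kuramoto model with coupling $K>0$ is the system
\begin{equation}\label{model}
\dot\theta(x)=\omega(x)+K\sum_{y\sim x}\sin\big(\theta(y)-\theta(x)\big),\qquad x\in\T,
\end{equation}
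where $\theta(x)\in\R/2\pi\Z$ and the $\omega(x)$ are independent standard Gaussian variables. Its study goes back to Sakaguchi, Shinomoto and Kuramoto \cite{SSK}. A configuration is \emph{locked} if the right-hand side of \eqref{model} does not depend on $x$. It then equals the average $\bar\omega$ of the frequencies. For $\gamma\in(0,\pi/2]$, a configuration is \emph{$\gamma$-cohesive} if neighboring phases are at distance less than $\gamma$, and we simply say \emph{cohesive} when $\gamma=\pi/2$. Cohesive locked states are linearly stable up to rotation. They are also the normal operating states of a lossless power grid, for which $\gamma$ represents the limit on the load of a line.

Strogatz and Mirollo \cite{SM} proved that locking a chain of length $L$ requires a coupling of order $\sqrt L$, and that no fixed coupling suffices in any dimension. On a chain, the locking equations can be solved edge by edge. In the plane, the cycles of the lattice prevent this. The simulations of Hong, Chat\'e, Park and Tang \cite{HCPT} and of Lee, Tam, Refael, Rogers and Cross \cite{Lee} show thresholds growing like $\log L$. The paper \cite{Lee} explains this order by a non-rigorous argument based on the linearized model, in which $\sin t$ is replaced by $t$. We refer to \cite{OS} for an account of these works.

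Let $\Lambda$ be the largest phase difference across an edge in the steady state of the linearized model. On a tree, a $\gamma$-cohesive locked state exists if and only if $\Lambda<\sin\gamma$. The authors of \cite{Lee} ask whether $\Lambda$ also has a critical value in dimension two. D\"orfler, Chertkov and Bullo \cite{DCB} proposed the comparison of $\Lambda$ with $\sin\gamma$ as a test for cohesive locking on general graphs, and validated it statistically. They raised the problem of identifying the networks on which the test is not tight, and conjectured that the exact condition has the form $\Lambda<c$ with $c$ close to $1$. For the square lattice, this leads to the following question.

\begin{problem}\label{problem}
For which values of $K$ does \eqref{model} have a $\gamma$-cohesive locked state when $L$ is large? Does the linear test give the right answer?
\end{problem}

Rigorous criteria on general graphs are known. The sufficient condition of Jafarpour and Bullo \cite{JB} deteriorates with the $\ell^\infty$ operator norm of the projection on gradient fields, which is unbounded as $L\to\infty$. Ba\v{c}i\'c, Hartmann, B\"ottcher, Gross, Benigni and Witthaut \cite{Bacic} have recently obtained necessary conditions and sufficient conditions for a given vector of frequencies, with an error term involving a quadratic sum over the whole network. As far as we know, no previous result locates the threshold in Problem \ref{problem}. We solve this problem here. Let
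$$\Phi(\gamma):=\int_0^\gamma(\cos t)^{3/4}\,dt,\qquad\text{so that}\qquad \Phi(\pi/2)=\frac{\sqrt\pi\,\Gamma(7/8)}{2\,\Gamma(11/8)}=1.0863\ldots$$
We say that an event holds \emph{with high probability} if its probability tends to $1$ as $L\to\infty$.

\begin{thm}\label{main}
Fix $\gamma\in(0,\pi/2]$ and $\eta\in(0,1)$, and let $K=K(L)>0$ be deterministic.
\begin{enumerate}
\item[(i)] If $K\ge(1+\eta)\dfrac{\log L}{\sqrt\pi\,\Phi(\gamma)}$, then with high probability a $\gamma$-cohesive locked state exists.
\item[(ii)] If $K\le(1-\eta)\dfrac{\log L}{\sqrt\pi\,\Phi(\gamma)}$, then with high probability no $\gamma$-cohesive locked state exists.
\end{enumerate}
\end{thm}

Part (ii) includes the states which wind around the torus. In terms of the linearized model, the result reads as follows.

\begin{corollary}\label{cor}
We have $K\Lambda/\log L\to1/\sqrt\pi$ in probability. Hence, for fixed $\gamma$ and $\eta$ and any deterministic $K=K(L)$, the following holds with high probability: a $\gamma$-cohesive locked state exists if $\Lambda\le(1-\eta)\Phi(\gamma)$, and none exists if $\Lambda\ge(1+\eta)\Phi(\gamma)$.
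\end{corollary}

Since $\Phi(\gamma)>\sin\gamma$, the linear test is asymptotically sufficient, and it is not tight for any $\gamma$. For cohesive locking on the square lattice, the constant $c$ conjectured in \cite{DCB} is $1.0863\ldots$

The function $\Phi$ has a geometric meaning. On the square $Q:=(-\pi/2,\pi/2)^2$, consider the Riemannian metric
\begin{equation}\label{metric}
|v|_p^2:=\sqrt{\cos p_1\cos p_2}\,\big(v_1^2\cos p_1+v_2^2\cos p_2\big),\qquad p\in Q,\ v\in\R^2,
\end{equation}
and let $d$ be the associated distance. The \emph{phase gradient} of a cohesive state is the map $F:\T\to Q$ such that $F_i(x)\equiv\theta(x+e_i)-\theta(x)$ modulo $2\pi$. We say that the state has no winding if $F$ has mean zero.

\begin{thm}\label{shape}
Assume that $(\log L)/K\to\kappa$, where $0<\kappa<\sqrt\pi\,\Phi(\pi/2)$. With high probability there is, up to rotation, exactly one cohesive locked state with no winding. The set $F(\T)$ of values of its phase gradient converges in probability, for the Hausdorff distance, to the ball
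$$\{p\in Q:\ d(0,p)\le\kappa/\sqrt\pi\}.$$
The largest phase difference across an edge converges in probability to $\Phi^{-1}(\kappa/\sqrt\pi)$.
\end{thm}

The proofs have three main parts.

First, we follow the local average of $F$ around a site while the averaging length decreases from $L$ to $1$. We show that, simultaneously for all sites, each increment is close to an increment of a Gaussian field. This field is obtained by linearizing the equation at the \emph{current} value of the average. Its covariance therefore changes along the way, and the inverse covariance is proportional to the metric \eqref{metric}.

Second, we determine how far the average can travel. A union bound limits its Riemannian speed. Conversely, a second moment argument shows that any path of smaller speed is followed at some site.

These two steps only apply in compact subsets of $Q$, because the equation loses its ellipticity at $\pm\pi/2$. They do not exclude a solution whose gradient comes extremely close to the boundary without reaching it. The third part deals with this possibility, and also with couplings much smaller than $\log L$. It rests on the fact that a cohesive state responds to a change of the frequencies at least as strongly as the linearized model.

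Section \ref{s:geom} contains the deterministic facts on cohesive states and on the metric. Section \ref{s:avg} introduces the averages, and Section \ref{s:comp} compares their increments with Gaussian fields. Part (i) of Theorem \ref{main} is proven in Section \ref{s:upper}. Section \ref{s:path} contains the second moment argument, and Section \ref{s:boundary} treats the neighborhood of $\pm\pi/2$. The proofs are completed in Section \ref{s:lower}.

Several of our tools come from earlier work. Linearizing each dyadic block around the lower frequencies is the idea of Bony's paralinearization \cite{Bony}, and the contraction argument in Section \ref{s:comp} is in the spirit of Meyers \cite{Meyers}. For the two-dimensional stochastic heat equation with weak noise, Dunlap and Gu \cite{DG} described the one-point law by a stochastic differential equation in the logarithm of the scale; our first step is a pathwise statement of a similar kind. The second moment method with finitely many blocks of scales comes from Bolthausen, Deuschel and Giacomin \cite{BDG} and Kistler \cite{Kistler}. We apply it to truncated exponentials, as in Berestycki \cite{Ber}.

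\subsection*{Remark}
In dimension two, a stable locked state need not be cohesive (see \cite{Lee}). Part (i) of Theorem \ref{main} gives a coupling at which a stable locked state exists, but part (ii) makes no claim about states having a phase difference of $\pi/2$ or more.

\subsection*{Questions}
\begin{itemize}
\item Is the next term of the threshold of order $\log\log L$, as for the maximum of a branching random walk? Our error terms are too large to decide.
\item Does Theorem \ref{main} hold for all centered sub-Gaussian frequencies of variance one? The Gaussian law is used most seriously in Lemma \ref{smallball}.
\item Above the threshold, does the solution of \eqref{model} started from $\theta=0$ remain cohesive at all times?
\end{itemize}

\subsection*{Notation}
We write $f\ll g$ or $f=\Oc(g)$ if $|f|\le Cg$, and $f\asymp g$ if $f\ll g\ll f$. We set
$$\eps:=1/K,\qquad n:=\lfloor\log_2L\rfloor,\qquad r_k:=2^{-k}L,\qquad Q_\gamma:=[-\gamma,\gamma]^2.$$
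The Euclidean distance on $\T$ is written $|x-y|$. The gradient is $\nabla_iu(x)=u(x+e_i)-u(x)$, and $\nabla^*$ is its adjoint for the scalar product $(\cdot,\cdot)$ of $\ell^2(\T)$. The sine and the cosine act on vectors coordinate by coordinate. For $p\in Q$, let
$$A_p:=\operatorname{diag}(\cos p_1,\cos p_2),\qquad \Lc_p:=\nabla^*A_p\nabla,\qquad g_p:=\nabla\Lc_p^{-1}\omega,\qquad T_p:=\nabla\Lc_p^{-1}\nabla^*,$$
where inverses are taken to vanish on constants. Thus $T_0$ is the orthogonal projection on gradient fields, and $\Lambda=\eps\max_x|g_0(x)|_\infty$.

\section{Cohesive states and the Riemannian metric}\label{s:geom}

The circulation of the phase gradient of a cohesive state around a unit square is a multiple of $2\pi$ of modulus less than $2\pi$, so it vanishes. Hence $F=q+\nabla u$, where $u$ is real with mean zero and $q$ is the mean of $F$. Summing along the two cycles of the torus shows that $Lq\in2\pi\Z^2$. Up to rotation, cohesive locked states therefore correspond exactly to the solutions of
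\begin{equation}\label{eq}
\nabla^*\sin F=\eps(\omega-\bar\omega),\qquad F=q+\nabla u:\T\to Q,\qquad q\in\tfrac{2\pi}{L}\Z^2.
\end{equation}
From now on, a \emph{solution} means a solution of \eqref{eq}. There are at most $L^2$ possible values of $q$.

\begin{lemma}\label{convex}
For given $q$ there is at most one solution, and the set of values of $\eps\omega$ for which it exists is open. For $\eps>0$, the map $\omega\mapsto u$ is smooth where it is defined, and its derivative is a symmetric operator bounded below by $\eps\Lc_0^{-1}$. If $u,u'$ correspond to $\omega,\omega'$ and $\omega-\omega'$ is not constant, then $(\omega-\omega',u-u')>0$.
\end{lemma}
\begin{proof}
The functions $u$ of mean zero such that $q+\nabla u$ takes values in $Q$ form a convex open set. On this set, $u\mapsto\nabla^*\sin(q+\nabla u)$ is the gradient of $-\sum_{x,i}\cos F_i(x)$. The Hessian $\nabla^*(\cos F)\nabla$ is positive definite on functions of mean zero, and it is at most $\Lc_0$. The claims follow from strict convexity and the inverse function theorem.
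\end{proof}

The next lemma says that the shortest way out of a square $Q_\gamma$ is along an axis.

\begin{lemma}\label{distance}
For all $p\in Q$ we have $d(0,p)\ge\Phi(|p|_\infty)$, with equality on the axes.
\end{lemma}
\begin{proof}
The segment from $0$ to $(t,0)$ has length $\Phi(|t|)$, so only the inequality needs a proof. The metric has the symmetries of the square, and we may fold any path into the sector $0\le p_2\le p_1$ without changing its length. In this sector, put $c_i=\cos p_i$, $s=\sin p_1$ and
$$H:=\Phi(\pi/2)-\Phi(p_1),\qquad a:=\frac{3+H}{8},\qquad f(p):=\Phi(\pi/2)-Hc_2^{\,a}.$$
Then $f(0)=0$ and $f(p)\ge\Phi(p_1)$. It suffices to show that $df$ has norm at most $1$ for the metric \eqref{metric}. With $b:=-\log c_2$ and $v:=Hb/8$, we have $\partial_1f=c_1^{3/4}c_2^a(1-v)$ and $\partial_2f=Hac_2^{a-1}\sin p_2$. The squared norm of $df$ is thus
\begin{equation}\label{df}
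\frac{(\partial_1f)^2}{c_1^{3/2}c_2^{1/2}}+\frac{(\partial_2f)^2}{c_1^{1/2}c_2^{3/2}}
=e^{-2v-b/4}\left((1-v)^2+\frac{H^2a^2\sin^2p_2}{c_1^{1/2}c_2^3}\right).
\end{equation}
By H\"older's inequality and the bound $\pi/2-p_1\le\pi c_1/2$,
$$1-s\le H\le(1-s)^{3/4}(\pi/2-p_1)^{1/4}\le(\pi/2)^{1/4}c_1^{7/4}(1+s)^{-3/4}.$$
In particular $H\le1.12$, so $a\le0.515$ and $2a^2\sqrt{\pi/2}\le2/3$. Since $\sin^2p_2\le2b$ and $c_2\ge c_1$, the last fraction in \eqref{df} is at most
$$\frac23(1+s)^{-3/2}\,b\le\Big(\frac14+\frac{1-s}2\Big)b\le\frac b4+4v.$$
The first inequality here holds at $s=0$ and at $s=1$, and hence on $[0,1]$ by convexity. Finally $(1+v)^2+b/4\le e^{2v+b/4}$, so \eqref{df} is at most $1$.
\end{proof}

\section{Averaging over dyadic scales}\label{s:avg}

In this section and the next one we fix $\gamma'<\pi/2$ and $\kappa_0>0$. Constants may depend on these two numbers, and all estimates are uniform in $p\in Q_{\gamma'}$.

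We represent the frequencies of $\T$ by points $\xi\in\frac{2\pi}L\Z^2\cap(-\pi,\pi]^2$. Let $\chi:\R^2\to[0,1]$ be smooth and radial, equal to $1$ for $|\xi|\le1/2$ and to $0$ for $|\xi|\ge1$. For $-1\le k\le n$, let $S_k$ be the Fourier multiplier with symbol $\chi(r_k\xi)$. For $k>n$, let $S_k$ be the identity. Both $S_{-1}$ and $S_0$ replace a function by its mean, and $S_jS_k=S_j$ for $j<k$. We set
$$\Delta_k:=S_{k+1}-S_k,\qquad \widetilde\Delta_k:=S_{k+2}-S_{k-1},\qquad h_{k,p}:=(1-S_k)g_p,$$
so that $\Delta_{-1}=0$ and $\Delta_k\widetilde\Delta_k=\Delta_k$.

For $0\le k\le n$, we say that a multiplier $\mathcal M$ is \emph{of scale $k$} if it has a smooth $2\pi$-periodic symbol, supported where $|\xi|\ll1/r_k$, whose derivatives of order $j$ are $\Oc_j(r_k^j)$. Examples are $\Delta_k$, $\Delta_kT_p$, $r_k^{-1}\Delta_k\nabla\Lc_p^{-1}$, and their derivatives in $p$. If $\mathcal M$ is of scale $k$, then so is $r_k\nabla\mathcal M$. Integrating by parts on $\Z^2$ and then periodizing, we see that the convolution kernel of $\mathcal M$ satisfies
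\begin{equation}\label{kernel}
|\mathcal M(y)|\ll_Br_k^{-2}(1+|y|/r_k)^{-B}\qquad\text{for every }B>0.
\end{equation}
We use two weighted averages around a site $x$, both of total weight $\asymp1$:
$$\langle f\rangle_{k,x}:=\sum_y\frac{r_k^{-2}|f(y)|}{(1+|y-x|/r_k)^{12}},\qquad [f]_{k,x}:=\sum_y\frac{r_k^{-2}|f(y)|}{(1+|y-x|/r_k)^{3}}.$$
We also write $\|f\|_{k,x}:=\langle|f|^2\rangle_{k,x}^{1/2}$. By \eqref{kernel},
\begin{equation}\label{Mf}
|\mathcal Mf(x)|\ll\langle f\rangle_{k,x},\qquad |\mathcal Mf(y)|+r_k|\nabla\mathcal Mf(y)|\ll(1+|y-x|/r_k)^3[f]_{k,x}.
\end{equation}
The size of the noise at scale $k$ near $x$ is measured by
$$\sigma_k(x):=\Big(1+\big[(r_k\widetilde\Delta_k\omega)^2\big]_{k,x}\Big)^{1/2}.$$
Applying \eqref{Mf} to $f=r_k\widetilde\Delta_k\omega$ gives
\begin{equation}\label{gk}
|\Delta_kg_p(y)|+r_k|\nabla\Delta_kg_p(y)|+|\partial_p\Delta_kg_p(y)|\ll(1+|y-x|/r_k)^3\sigma_k(x).
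\end{equation}

\begin{proposition}\label{good}
There is a constant $C$ such that the following event $\mathcal G$ holds with high probability: for all $x\in\T$,
\begin{enumerate}
\item[(a)] $\displaystyle\sum_{k=0}^n\sigma_k(x)^2\le Cn$;
\item[(b)] $\langle|h_{k,p}|^4\rangle_{k,x}\le Cn^2$ for all $0\le k\le n$ and $p\in Q_{\gamma'}$;
\item[(c)] $\displaystyle\sum_{k=0}^n\ \sup_{p\in Q_{\gamma'}}\ \max_{i=1,2}\big|\Delta_kT_p\big((h_{k,p})_i^2\,e_i\big)(x)\big|\le Cn^{7/4}$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use Gaussian concentration for Lipschitz functions, and the Hanson--Wright inequality \cite{RV}: a quadratic form $\mathcal B$ satisfies
$$\mathbb P\big(|\mathcal B(\omega)-\E\mathcal B(\omega)|>t\big)\le2\exp\Big(-c\min\big(t^2/\|\mathcal B\|_{\rm HS}^2,\ t/\|\mathcal B\|_{\rm op}\big)\Big).$$

(a) The sum of the $\sigma_k(x)^2-1$ is a nonnegative quadratic form, bounded by $\sum_k\|\widetilde\Delta_k\omega\|_{\ell^2}^2\ll\|\omega\|_{\ell^2}^2$. Its trace is $\Oc(n)$, because $\widetilde\Delta_k\omega(y)$ has variance $\Oc(r_k^{-2})$. So its squared Hilbert--Schmidt norm is $\Oc(n)$. For $C$ large, (a) fails at a given site with probability $\Oc(L^{-3})$.

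When (a) holds, we have $\sum_k\sigma_k\ll n$, and \eqref{gk} gives $|h_{k,p}|+|\partial_ph_{k,p}|\ll n$ everywhere. It is therefore enough to prove (b) and (c) with $p$ restricted to a grid of mesh $n^{-2}$.

(b) Each coordinate of $h_{k,p}(y)$ has variance $\Oc(n)$, so $\langle|h_{k,p}|^4\rangle_{k,x}^{1/4}$ has expectation $\Oc(\sqrt n)$. By \eqref{kernel}, the kernel of $\Delta_j\nabla\Lc_p^{-1}$ has $\ell^{4/3}$ norm $\Oc(r_j^{1/2})$. Young's inequality gives
$$\langle|h_{k,p}|^4\rangle_{k,x}^{1/4}\le r_k^{-1/2}\sum_{j\ge k}\|\Delta_jg_p\|_{\ell^4}\ll\|\omega\|_{\ell^2}.$$
This seminorm is thus an $\Oc(1)$-Lipschitz function of $\omega$. We conclude by concentration and a union bound over $x$, $k$ and $p$.

(c) Fix $x$. For each $k$, choose a grid point $p_k$, an index $i$, one of the two coordinates of the vector in (c), and a sign. Let $\mathcal B(\omega)$ be the resulting signed sum over $k$. Its expectation is zero, since $\E(h_{k,p})_i^2$ is constant on $\T$ and $T_p$ vanishes on constants. By \eqref{Mf},
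$$|\mathcal B(\omega)|\ll\mathcal B^+(\omega):=\sum_k\|h_{k,p_k}\|_{k,x}^2\le\sum_kr_k^{-2}\|h_{k,p_k}\|_{\ell^2}^2\ll\|\omega\|^2_{\ell^2}.$$
The last bound holds because the sum of $(r_k|\xi|)^{-2}$ over the $k$ with $r_k|\xi|\ge1/2$ is bounded. Hence $\|\mathcal B\|_{\rm op}\ll1$. Evaluating on an eigenbasis of $\mathcal B$, we see that the sum of the moduli of its eigenvalues is $\ll\operatorname{tr}\mathcal B^+\ll n^2$. So $\|\mathcal B\|_{\rm HS}^2\ll n^2$, and $\mathcal B(\omega)>n^{7/4}$ has probability at most $2\exp(-cn^{3/2})$. There are only $\exp(\Oc(n\log n))$ choices in total.
\end{proof}

We will also need a local form of the energy inequality.

\begin{lemma}\label{contraction}
Let $0\le k\le n$ and $U:=(1-S_{k-1})T_0$. Let $\beta$ multiply each coordinate of a vector field at each site by a number in $[\lambda,1]$, where $\lambda>0$. If the vector fields $D,f,f'$ satisfy $UD=D$ and $U(\beta D+f)=f'$, then
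$$\|D\|_{k,x}\ll_\lambda\|f\|_{k,x}+\|f'\|_{k,x}.$$
\end{lemma}
\begin{proof}
For $\Theta\ge1$, let $w(y):=(1+|y-x|/(\Theta r_k))^{-6}$. Then
$$\Big|\frac{w(y)}{w(z)}-1\Big|\ll\frac1\Theta\,\frac{|y-z|}{r_k}\Big(1+\frac{|y-z|}{r_k}\Big)^5.$$
Since $U=\sum_{j\ge k-1}\Delta_jT_0$, the bound \eqref{kernel} and Schur's test show that $wUw^{-1}-U$ has norm $\ll\Theta^{-1}\sum_{j\ge k-1}r_j/r_k\ll\Theta^{-1}$ on $\ell^2$. The norm of $U$ is at most $1$. So we can fix $\Theta$, depending only on $\lambda$, such that $wUw^{-1}$ has norm at most $1+\lambda$. Now $D=U((1-\beta)D)+f'-Uf$, whence
$$\|wD\|_{\ell^2}\le(1-\lambda^2)\|wD\|_{\ell^2}+\|wf'\|_{\ell^2}+2\|wf\|_{\ell^2}.$$
It remains to note that $r_k^{-1}\|wf\|_{\ell^2}$ and $\|f\|_{k,x}$ are comparable, with constants depending only on $\Theta$.
\end{proof}

\section{Comparison with Gaussian fields}\label{s:comp}

For a solution $F$ and a site $x$, we write $P_k=P_k(x):=S_kF(x)$. This sequence goes from $P_0=q$ to $P_{n+1}=F(x)$. The following statement is deterministic.

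\begin{proposition}\label{step}
Assume that $L$ is large, that $0\le\eps\le\kappa_0/\log L$ and that $\mathcal G$ holds. Let $F$ be a solution, $x\in\T$ and $0\le k\le n$. If $P_0,\dots,P_k\in Q_{\gamma'}$, then
\begin{equation}\label{flat}
|P_{k+1}-P_k|\ll\|F-P_k\|_{k,x}\ll n^{-1/2}
\end{equation}
and
\begin{equation}\label{sde}
\sum_{j=0}^k\big|P_{j+1}-P_j-\eps\Delta_jg_{P_j}(x)\big|\ll n^{-1/4}.
\end{equation}
\end{proposition}
\begin{proof}
The site $x$ is fixed, and the $P_j$ are regarded as constant vectors. The first inequality in \eqref{flat} follows from \eqref{Mf}, because $P_{k+1}-P_k=\Delta_k(F-P_k)(x)$. Define
$$\mathcal R_p(z):=\sin(p+z)-\sin p-A_pz,\qquad R_j:=\mathcal R_{P_j}(F-P_j).$$
Then $|R_j|\ll|F-P_j|^2$. Equation \eqref{eq} reads $\Lc_{P_j}u=\eps(\omega-\bar\omega)-\nabla^*R_j$, so
\begin{equation}\label{exact}
\Delta_jF=\eps\Delta_jg_{P_j}-\Delta_jT_{P_j}R_j.
\end{equation}
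Put $m:=\max_{j<k}\|F-P_j\|_{j,x}$, with $m=0$ if $k=0$, and $\tilde\sigma_k:=\sum_{j\le k}2^{j-k}\sigma_j(x)$. By (a), we have $1\le\tilde\sigma_k\ll\sqrt n$ and $\sum_k\tilde\sigma_k\ll n$.

\emph{Low frequencies.} Let $i\le j<k$. Since $|P_i-P_j|\ll(j-i)m$, the average of $|F-P_j|^2$ over the ball of center $x$ and radius $r_i$ is $\ll(j-i+1)^2m^2$. Cutting $\T$ into dyadic annuli, we get
$$[R_j]_{j,x}\ll\sum_{i\le j}2^{i-j}(j-i+1)^2m^2\ll m^2.$$
By \eqref{exact}, \eqref{Mf} and \eqref{gk}, it follows that
$$|\nabla\Delta_jF(y)|\ll r_j^{-1}(1+|y-x|/r_j)^3\big(\eps\sigma_j(x)+m^2\big).$$
We sum this bound along a shortest lattice path from $x$ to $y$, and then over $j<k$. This gives $|S_kF(y)-P_k|\ll(1+|y-x|/r_k)^4(\eps\tilde\sigma_k+m^2)$, and hence
\begin{equation}\label{low}
\|S_kF-P_k\|_{k,x}\ll\eps\tilde\sigma_k+m^2.
\end{equation}

\emph{High frequencies.} Write $p=P_k$, $h=h_{k,p}$ and
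$$E:=F-p-\eps h=D+(S_kF-p),\qquad D:=(1-S_k)(F-\eps g_p).$$
We claim that
\begin{equation}\label{beta}
\sin F=\sin p+\eps A_ph+\beta E+\rho,\qquad|\rho|\ll|\eps h|^2,
\end{equation}
with $\beta$ as in Lemma \ref{contraction} and $\lambda$ depending only on $\gamma'$. Let $\gamma''$ be the midpoint of $\gamma'$ and $\pi/2$, and consider one coordinate $i$ at one site. If $|\eps h_i|\le\gamma''-\gamma'$, we take for $\beta$ the difference quotient of the sine between $F_i$ and $p_i+\eps h_i$. This quotient is continuous and positive on $[-\pi/2,\pi/2]\times[-\gamma'',\gamma'']$, so it is bounded below. The remainder $\rho_i$ is then the $i$-th coordinate of $\mathcal R_p(\eps h)$. If $|\eps h_i|>\gamma''-\gamma'$, we take $\beta=1$, and $|\rho_i|\ll1+|\eps h_i|\ll|\eps h_i|^2$. This proves the claim.

We now apply $U=(1-S_{k-1})T_0$ to \eqref{beta}. Since $T_0\sin F=\eps g_0$ and $T_0A_ph=(1-S_k)g_0$, we obtain
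$$U\big(\beta D+\beta(S_kF-p)+\rho\big)=\eps\Delta_{k-1}g_0.$$
The field $D$ is a gradient and $S_{k-1}D=0$, so $UD=D$. By (b), $\|\rho\|_{k,x}\ll\eps^2n\ll1/n$. By \eqref{gk}, $\|\Delta_{k-1}g_0\|_{k,x}\ll\tilde\sigma_k$. Lemma \ref{contraction} and \eqref{low} then give
\begin{equation}\label{E}
\|E\|_{k,x}\ll\tilde\sigma_k/n+m^2.
\end{equation}
As $\|\eps h\|_{k,x}\ll n^{-1/2}$ by (b), we deduce that $\|F-P_k\|_{k,x}\le C(n^{-1/2}+m^2)$, with $C$ independent of $k$. If $n\ge16C^4$, induction on $k$ yields $\|F-P_k\|_{k,x}\le2Cn^{-1/2}$. This proves \eqref{flat}, and \eqref{E} becomes $\|E\|_{k,x}\ll\tilde\sigma_k/n$.

\emph{The quadratic term.} At this point we know that $\langle R_k\rangle_{k,x}\ll1/n$. This does not suffice, as there are $n+1$ scales, and we need the cancellation provided by (c). Taylor's formula gives
$$R_k=\mathcal R_p(\eps h+E)=-\frac{\eps^2}2\sum_{i=1}^2(\sin p_i)\,h_i^2\,e_i+\Oc\big(|\eps h|^3+|E|\,|\eps h|+|E|^2\big).$$
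By (b) and the Cauchy--Schwarz inequality, the average $\langle\cdot\rangle_{k,x}$ of the error term is $\Oc(n^{-3/2}\tilde\sigma_k)$. The same expansion holds at every level $j\le k$. By \eqref{exact}, \eqref{Mf} and (c), the left-hand side of \eqref{sde} is therefore
$$\ll\eps^2n^{7/4}+n^{-3/2}\sum_j\tilde\sigma_j\ll n^{-1/4}.\qedhere$$
\end{proof}

We now group the scales into blocks. Fix $\alpha\in(0,1]$ and an integer $M\ge2$, and set
\begin{equation}\label{blocks}
N:=\lfloor\alpha(n+1)\rfloor,\qquad k_m:=\lfloor mN/M\rfloor,\qquad X_{m,p}:=(S_{k_{m+1}}-S_{k_m})g_p.
\end{equation}
Given a site $x$, let $V_m:=n^{-1}\sum_{k_m\le k<k_{m+1}}\sigma_k(x)$ for $0\le m<M$.

\begin{corollary}\label{blockstep}
Assume that $L$ is large in terms of $M$ and $\alpha$, that $0\le\eps\le\kappa_0/\log L$ and that $\mathcal G$ holds. Then $\sum_mV_m\ll1$. Let $F$ be a solution, let $k_m\le l\le k_{m+1}$, and suppose that $P_j\in Q_{\gamma'}$ for all $j<l$. Then $|P_l-P_{k_m}|\ll M^{-1/2}$. If $l=k_{m+1}$, then for all $p\in Q_{\gamma'}$,
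$$P_{k_{m+1}}-P_{k_m}=\eps X_{m,p}(x)+\Oc\Big(V_m\big(|P_{k_m}-p|+M^{-1/2}\big)+M^{-2}\Big).$$
The implicit constants do not depend on $M$.
\end{corollary}
\begin{proof}
By (a) and the Cauchy--Schwarz inequality, $V_m\ll M^{-1/2}$ and $\sum_mV_m\ll1$. We may assume that $n^{-1/4}\le M^{-2}$. The two other estimates follow from \eqref{sde}, since \eqref{gk} gives $|\Delta_jg_{P_j}(x)|\ll\sigma_j(x)$ and $|\Delta_jg_{P_j}(x)-\Delta_jg_p(x)|\ll\sigma_j(x)|P_j-p|$.
\end{proof}

\section{The upper bound in the main theorem}\label{s:upper}

The metric enters through the covariance of the fields $g_p$. Let
$$\Sigma_p:=\frac{A_p^{-1}}{4\pi\sqrt{\det A_p}},\qquad\text{so that}\qquad v\cdot\Sigma_p^{-1}v=4\pi|v|_p^2.$$

\begin{lemma}\label{cov}
The following holds uniformly for $p,p'$ in a compact subset of $Q$. For $0\le k<l\le n+1$, the covariance matrix of $(S_l-S_k)g_p(x)$ is $(l-k)(\log2)\Sigma_p+\Oc(1)$. The covariance between $\Delta_jg_p(x)$ and $\Delta_{j'}g_{p'}(y)$ vanishes if $|j-j'|\ge2$, and it is always $\Oc\big((1+|x-y|/r_j)^{-1}\big)$.
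\end{lemma}
\begin{proof}
We have $\Delta_j\Delta_{j'}=0$ for $|j-j'|\ge2$. Otherwise, the covariance is $r_j^2$ times the kernel of a multiplier of scale $j$, and \eqref{kernel} applies.

The first covariance is $L^{-2}$ times a sum over the nonzero frequencies. The summand is the square of the symbol of $S_l-S_k$, multiplied by
$$\frac{\xi\xi^t}{(\xi\cdot A_p\xi)^2}+\Oc(|\xi|^{-1}).$$
The error term contributes $\Oc(1)$, and so does any single dyadic annulus. We can thus replace the symbol by the indicator of $1/r_k\le|\xi|\le1/r_l$. Replacing the sum by an integral costs $\Oc(L^{-3}\sum_{\xi\ne0}|\xi|^{-3})=\Oc(1)$. With $\nu=(\cos t,\sin t)$, we are left with
$$\frac{(l-k)\log2}{4\pi^2}\int_0^{2\pi}\frac{\nu\nu^t}{(\nu\cdot A_p\nu)^2}\,dt.$$
The integral equals $\pi A_p^{-1}/\sqrt{\det A_p}$, as one sees by differentiating $\int_0^{2\pi}(\nu\cdot A\nu)^{-1}dt=2\pi/\sqrt{\det A}$ with respect to $A$.
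\end{proof}

\begin{proposition}\label{upper}
Let $0<\kappa<\sqrt\pi\,\Phi(\pi/2)$ and $\delta>0$. With high probability, for every $\eps\in[0,\kappa/\log L]$ there is a solution with $q=0$, and it satisfies $d(0,F(x))\le\kappa/\sqrt\pi+\delta$ for all $x\in\T$.
\end{proposition}
\begin{proof}
Decreasing $\delta$, we can define $\gamma'<\pi/2$ by $\Phi(\gamma')=\kappa/\sqrt\pi+2\delta$. We use the blocks \eqref{blocks} with $\alpha=1$ and a large $M$. Let $\mathcal N$ be a grid of mesh at most $1/M$ in $Q_{\gamma'}$.

For $p_0,\dots,p_{M-1}\in\mathcal N$, the variable $\sum_m|X_{m,p_m}(x)|_{p_m}$ has expectation $\Oc_M(\sqrt n)$. By duality it is a supremum of centered Gaussian variables. By Lemma \ref{cov}, their variances are at most $(\log L)/(4\pi)+\Oc_M(1)$. Gaussian concentration shows that the inequality
\begin{equation}\label{speed}
\sum_{m=0}^{M-1}|X_{m,p_m}(x)|_{p_m}\le\Big(1+\frac1M\Big)\frac{\log L}{\sqrt\pi}
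\end{equation}
fails with probability at most $L^{-2(1+1/M)^2+o(1)}$. So with high probability, $\mathcal G$ holds and \eqref{speed} holds for all $x$ and all choices of the $p_m$. We work on this event, which does not depend on $\eps$.

Let $F$ be a solution with $q=0$ for some $\eps\le\kappa/\log L$. Fix $x$, and suppose that $P_0,\dots,P_k\in Q_{\gamma'}$. For each block completed by time $k$, take for $p_m$ a point of $\mathcal N$ closest to $P_{k_m}$. By Corollary \ref{blockstep}, the segment from $P_{k_m}$ to $P_{k_{m+1}}$ stays within $\Oc(M^{-1/2})$ of $p_m$. Its length is therefore at most
$$\big(1+\Oc(M^{-1/2})\big)\,\eps|X_{m,p_m}(x)|_{p_m}+\Oc\big(V_mM^{-1/2}+M^{-2}\big).$$
The incomplete block contributes $\Oc(M^{-1/2})$. Summing and using \eqref{speed}, we get
$$d(0,P_k)\le\kappa/\sqrt\pi+\Oc(M^{-1/2})\le\kappa/\sqrt\pi+\delta,$$
provided that $M$ was chosen large enough. Since $\Phi$ is $1$-Lipschitz, Lemma \ref{distance} gives $|P_k|_\infty\le\gamma'-\delta$. If $k\le n$, then \eqref{flat} shows that $P_{k+1}\in Q_{\gamma'}$. By induction from $P_0=0$, the announced bound holds for $P_{n+1}=F(x)$.

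It remains to prove existence. The set of $\eps\in[0,\kappa/\log L]$ for which there is a solution with $q=0$ contains $0$. It is relatively open by Lemma \ref{convex}. It is closed, because all these solutions take their values in the compact set $Q_{\gamma'}$. Hence it is the whole interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (i)]
Apply Proposition \ref{upper} with $\kappa=\sqrt\pi\,\Phi(\gamma)/(1+\eta)$ and a small $\delta$. Then $d(0,F(x))<\Phi(\gamma)$ for all $x$, and Lemma \ref{distance} gives $|F(x)|_\infty<\gamma$.
\end{proof}

\section{Following a prescribed path}\label{s:path}

We keep the notation \eqref{blocks} and set $\ell:=\alpha(\log L)/M$. The next lemma only involves Gaussian fields. The first block is left unconstrained, so that most pairs of sites are almost independent.

\begin{lemma}\label{second}
For $1\le m<M$, fix $p_m\in Q$ and $v_m\in\R^2$ with $|v_m|_{p_m}<1/\sqrt\pi$. With high probability, there is a site $x$ such that
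\begin{equation}\label{target}
|X_{m,p_m}(x)-\ell v_m|\le n^{2/3}\qquad(1\le m<M).
\end{equation}
\end{lemma}
\begin{proof}
In this proof, constants may depend on all the fixed data. Let $\vartheta:=\max_m\pi|v_m|^2_{p_m}<1$, and
$$W_m(x):=(\Sigma_{p_m}^{-1}v_m)\cdot X_{m,p_m}(x),\qquad W:=\sum_{m=1}^{M-1}W_m.$$
Let $Z(x)$ be the product of $\exp(W(x)-\frac12\Var W(x))$ and the indicator of \eqref{target}. We will show that $L^{-2}\sum_xZ(x)$ tends to $1$ in mean square, which proves the lemma.

Tilt the law of $\omega$ by the exponential factor in $Z(x)$. By Lemma \ref{cov}, $X_{m,p_m}(x)$ then has mean $\ell v_m+\Oc(1)$ and covariance $\Oc(n)$. Chebyshev's inequality gives $\E Z(x)\to1$. For two sites, dropping the indicators gives
\begin{equation}\label{drop}
\E[Z(x)Z(y)]\le\exp\Cov(W(x),W(y)).
\end{equation}
Note that $r_{k_m}\asymp Le^{-m\ell}$. By Lemma \ref{cov}, the covariance in \eqref{drop} is $\Oc(r_{k_1}/|x-y|)$. So the bound \eqref{drop} is $1+o(1)$ when $|x-y|\ge Le^{-\ell/2}$. It is $\Oc(1)$ when $r_{k_1}\le|x-y|<Le^{-\ell/2}$, and these pairs form a proportion $o(1)$ of all pairs.

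For the remaining pairs, let $m\in\{1,\dots,M-1\}$ be the largest index such that $|x-y|<r_{k_m}$. A given $m$ occurs for a proportion $\Oc(e^{-2m\ell})$ of the pairs. If \eqref{target} holds at $y$, then for each $j$,
$$W_j(y)-\tfrac12\Var W_j(y)=2\pi\ell|v_j|_{p_j}^2+\Oc(n^{2/3})\le2\vartheta\ell+\Oc(n^{2/3}).$$
Let $W':=\sum_{j>m}W_j$. Since distinct blocks have bounded covariances, we get
$$Z(y)\le e^{2\vartheta m\ell+\Oc(n^{2/3})}\exp\big(W'(y)-\tfrac12\Var W'(y)\big).$$
Either $W'=0$ or $|x-y|\ge r_{k_{m+1}}$, so $\Cov(W(x),W'(y))\ll1$ by Lemma \ref{cov}. Thus $\E[Z(x)Z(y)]\le e^{2\vartheta m\ell+\Oc(n^{2/3})}$. As $\vartheta<1$, these pairs contribute $o(1)$ to $L^{-4}\sum_{x,y}\E[Z(x)Z(y)]$, which is therefore at most $1+o(1)$.
\end{proof}

\begin{proposition}\label{steer}
Assume that $\eps\log L\to\kappa\in(0,\infty)$, and let $\alpha\in(0,1]$ and $\gamma'<\pi/2$. Let $c$ be a smooth path from $[0,1]$ to the interior of $Q_{\gamma'}$, with $|c'(s)|_{c(s)}<\alpha\kappa/\sqrt\pi$ for all $s$. For every $\delta>0$ there is $\delta'>0$ such that the following holds with high probability. There is a site $x$ such that every solution with $|q-c(0)|\le\delta'$ satisfies
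$$P_0(x),\dots,P_N(x)\in Q_{\gamma'}\qquad\text{and}\qquad|P_N(x)-c(1)|\le\delta.$$
\end{proposition}
\begin{proof}
We apply Lemma \ref{second} with $p_m=c(m/M)$ and $v_m=c'(m/M)/(\alpha\kappa)$. With high probability, $\mathcal G$ holds and there is a site $x$ such that
$$\eps X_{m,p_m}(x)=p_{m+1}-p_m+\Oc(M^{-2})\qquad(1\le m<M).$$
Here and below, constants depend on the path but not on $M$. Consider a solution with $|q-c(0)|\le\delta'$, and put $b_m:=|P_{k_m}-p_m|$. As long as the preceding $P_j$ lie in $Q_{\gamma'}$, Corollary \ref{blockstep} gives $b_1\le\delta'+CM^{-1/2}$ and
$$b_{m+1}\le(1+CV_m)b_m+CV_mM^{-1/2}+CM^{-2}\qquad(m\ge1).$$
Since $\sum_mV_m\ll1$, this implies $b_m\ll\delta'+M^{-1/2}$. Under the same condition, each $P_l$ is then within $\Oc(\delta'+M^{-1/2})$ of the path. We choose $\delta'$ and $M$ so that these errors are smaller than $\delta$ and than the distance from the path to the boundary of $Q_{\gamma'}$. By induction on $l$, the sequence stays in $Q_{\gamma'}$ up to time $N=k_M$, and $b_M\le\delta$.
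\end{proof}

\section{Local averages stay away from \texorpdfstring{$\pm\pi/2$}{the boundary}}\label{s:boundary}

This section does not use Sections \ref{s:avg}--\ref{s:path}, and $\eps=\eps(L)>0$ is arbitrary. For $0\le j\le n/2$, define
$$\tau_j(t):=2^{-j}(1-2^{-j}|t|)_+,\qquad w_j(y):=\tau_j(y_1)\tau_j(y_2).$$
The function $w_j$ is a probability distribution on $\T$, and $w_0$ is the unit mass at the origin. For a solution $F$ and $i\in\{1,2\}$, put
$$Y_j^i(z):=(w_j*F_i)(z+2^je_i)-(w_j*F_i)(z).$$
We first show that these differences are rarely much smaller than $\eps$.

\begin{lemma}\label{smallball}
There are absolute constants $b\in\mathbb N$ and $C$ such that the following holds for $L$ large. Fix $q$, $i$, a number $s>0$, a set $\mathcal J$ of multiples of $b$ in $[0,n/2]$, and sites $(z_j)_{j\in\mathcal J}$. The probability that there is a solution with this value of $q$ satisfying $|Y_j^i(z_j)|\le s\eps$ for all $j\in\mathcal J$ is at most $(Cs)^{|\mathcal J|}$.
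\end{lemma}
\begin{proof}
Let $\psi_j:=w_j(\cdot-z_j-2^je_i)-w_j(\cdot-z_j)$ and $\varphi_j:=\nabla_i^*\psi_j$. Both functions have mean zero, so $Y_j^i(z_j)=(\varphi_j,u)$. Also $\|\varphi_j\|_{\ell^2}\ll4^{-j}$. Consider the matrix
$$G_{jj'}:=(\varphi_j,\Lc_0^{-1}\varphi_{j'})=L^{-2}\sum_{\xi\ne0}\widehat\psi_j(\xi)\overline{\widehat\psi_{j'}(\xi)}\,\frac{\sin^2(\xi_i/2)}{\sin^2(\xi_1/2)+\sin^2(\xi_2/2)}.$$
The Fourier transform $\widehat w_j$ is a product of two normalized Fej\'er kernels. It takes values in $[0,1]$, and its mean over the frequencies is $w_j(0)=4^{-j}$. Since $|\widehat\psi_j|\le2\widehat w_j$, we get $2^{j+j'}|G_{jj'}|\le4\cdot2^{-|j-j'|}$. On the other hand, $4^jG_{jj}\gg1$, as one sees by keeping only the frequencies with $2^j\xi\in[1/2,1]^2$. For $b$ large, the matrix $(2^{j+j'}G_{jj'})_{j,j'\in\mathcal J}$ is thus diagonally dominant, with all eigenvalues at least an absolute constant $c>0$. Hence
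$$\det G\ge\prod_{j\in\mathcal J}c\,4^{-j}.$$

In particular the $\varphi_j$ are linearly independent. Write $\omega=\omega^\perp+\sum_jt_j\varphi_j$, with $\omega^\perp$ orthogonal to all of them, and condition on $\omega^\perp$. The vector $t$ is Gaussian and independent of $\omega^\perp$. By Hadamard's inequality, its density is at most $\prod_j\|\varphi_j\|_{\ell^2}$.

By Lemma \ref{convex}, the map $t\mapsto((\varphi_j,u))_{j\in\mathcal J}$ is defined on an open set, where it is smooth and strictly monotone, hence injective. Its derivative is a symmetric matrix bounded below by $\eps G$, so its Jacobian is at least $\eps^{|\mathcal J|}\det G$. The preimage of the cube $[-s\eps,s\eps]^{\mathcal J}$ therefore has volume at most $(2s)^{|\mathcal J|}/\det G$. Multiplying by the bound on the density gives the result.
\end{proof}

\begin{proposition}\label{margin}
For every $\eta\in(0,1/2)$ there is $\delta>0$ with the following property. Let $J=J(L)$ be an integer in $[\eta n,n/2]$. With high probability, every solution satisfies
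$$|(w_J*F)(z)|_\infty\le\pi/2-\delta\eps n\qquad\text{for all }z\in\T.$$
\end{proposition}
\begin{proof}
Call \emph{chain} a sequence of sites $z_J,\dots,z_0$ with $z_j\in z_{j+1}+2^j\{-1,0,1\}^2$. There are at most $L^29^J$ chains, and there are at least $J/b$ multiples of $b$ in $[0,J-1]$. Consider the event that for some solution, some $i$ and some chain, at least $J/(2b)$ of these multiples $j$ satisfy $|Y_j^i(z_{j+1})|\le s\eps$. If $Cs<1$, Lemma \ref{smallball} and a union bound over $q$, $i$, the chain and the set of indices bound its probability by
$$2L^4\,18^J(Cs)^{J/(2b)}.$$
We fix $s=s(\eta)>0$ so small that this tends to zero, and we work outside this event.

Let $F$ be a solution. We have $\tau_{j+1}(t)=\frac14\tau_j(t-2^j)+\frac12\tau_j(t)+\frac14\tau_j(t+2^j)$. So $(w_{j+1}*F_i)(z)$ is an average of the nine values of $w_j*F_i$ on $z+2^j\{-1,0,1\}^2$, with weights at least $1/16$. Two of these values differ by $|Y_j^i(z)|$. The largest one therefore exceeds the average by at least $|Y_j^i(z)|/16$. Starting from any site $z_J$ and always moving to the largest value, we build a chain such that
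$$\frac\pi2>F_i(z_0)\ge(w_J*F_i)(z_J)+\frac{s\eps J}{32b}.$$
Moving to the smallest value gives the symmetric inequality. We can take $\delta=s\eta/(32b)$.
\end{proof}

\section{The lower bound in the main theorem}\label{s:lower}

\begin{proof}[Proof of Theorem \ref{main} (ii)]
By passing to subsequences, we may assume that $\eps\log L\to\kappa$, with $\sqrt\pi\,\Phi(\gamma)<\kappa\le\infty$. If $\kappa=\infty$, the right-hand side in Proposition \ref{margin} is eventually negative, so with high probability there is no solution at all.

Assume now that $\kappa<\infty$. Choose $\alpha\in(3/4,1)$ with $\alpha\kappa>\sqrt\pi\,\Phi(\gamma)$. Let $N=\lfloor\alpha(n+1)\rfloor$ and $J:=n-N$, so that $2^J\asymp r_N$. There is $\gamma_0\in(0,\gamma]$, with $\gamma_0<\pi/2$, such that with high probability every $\gamma$-cohesive solution satisfies
\begin{equation}\label{inside}
(w_J*F)(z)\in Q_{\gamma_0}\qquad\text{for all }z\in\T.
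\end{equation}
Indeed, we take $\gamma_0=\gamma$ if $\gamma<\pi/2$, and we use Proposition \ref{margin} if $\gamma=\pi/2$. Averaging \eqref{inside} over $z$ shows that $q\in Q_{\gamma_0}$.

Fix $\gamma_0<\gamma_1<\gamma'<\pi/2$ with $\sqrt\pi\,\Phi(\gamma_1)<\alpha\kappa$. For $p\in Q_{\gamma_0}$, consider the horizontal segment from $p$ to a nearest vertical side of $Q_{\gamma_1}$. Its length is
$$(\cos p_2)^{1/4}\big(\Phi(\gamma_1)-\Phi(|p_1|)\big)<\alpha\kappa/\sqrt\pi.$$
We parametrize it at constant speed and apply Proposition \ref{steer} with $\delta=(\gamma_1-\gamma_0)/2$. This covers all values of $q$ in a neighborhood of $p$, and finitely many such neighborhoods cover $Q_{\gamma_0}$. So with high probability, for every solution with $q\in Q_{\gamma_0}$, there is a site $x$ such that $P_0(x),\dots,P_N(x)\in Q_{\gamma'}$ and $|P_N(x)|_\infty\ge\gamma_0+\delta$. On $\mathcal G$, the estimate \eqref{flat} gives
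$$|(w_J*F)(x)-P_N(x)|\ll\|F-P_N(x)\|_{N,x}\ll n^{-1/2}.$$
For $L$ large this contradicts \eqref{inside}. Hence, with high probability, no $\gamma$-cohesive solution exists.
\end{proof}

\begin{proof}[Proof of Theorem \ref{shape}]
Uniqueness is part of Lemma \ref{convex}. Let $\mathcal D_r$ be the closed ball of center $0$ and radius $r$ for the distance $d$. By Lemma \ref{distance}, it is a compact subset of $Q$ when $r<\Phi(\pi/2)$. Put $r=\kappa/\sqrt\pi$. For every $\delta>0$, Proposition \ref{upper}, applied with a slightly larger $\kappa$, shows that with high probability the solution exists and $F(\T)\subset\mathcal D_{r+\delta}$. These compact sets decrease to $\mathcal D_r$ as $\delta\to0$.

Conversely, the endpoints of the smooth paths $c:[0,1]\to Q$ which start at $0$ and have speed less than $r$ are dense in $\mathcal D_r$. Choose finitely many of them forming a $\delta$-net of $\mathcal D_r$. Proposition \ref{steer} with $\alpha=1$, for which $P_N=F$, shows that with high probability each of them is within $\delta$ of $F(\T)$. This proves the convergence of $F(\T)$. Finally, the maximum of $|p|_\infty$ on $\mathcal D_r$ is $\Phi^{-1}(r)$ by Lemma \ref{distance}.
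\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
By Lemma \ref{cov}, each of the $2L^2$ coordinates of $g_0$ has variance $(\log L)/(4\pi)+\Oc(1)$. A union bound gives $K\Lambda\le(1+\delta)(\log L)/\sqrt\pi$ with high probability, for every $\delta>0$.

For the other inequality, apply Lemma \ref{second} with $\alpha=1$, $p_m=0$ and $v_m=(v,0)$, where $0<v<1/\sqrt\pi$. On $\mathcal G$, the first block $X_{0,0}$ is $\Oc(nM^{-1/2})$ everywhere, by \eqref{gk} and (a). So with high probability
$$K\Lambda\ge\big(v-\Oc(M^{-1/2})\big)\log L.$$
Letting $M\to\infty$ and $v\to1/\sqrt\pi$ proves the first assertion. The second one then follows from Theorem \ref{main}.
\end{proof}

\end{document}
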